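\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Vreg}{V_{\mathrm{reg}}}
\newcommand{\rb}{\overline\rho}
\newcommand{\Cb}{\overline C}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\setlist[enumerate]{label=(\roman*),noitemsep}

\begin{document}

\title{A short proof of the regularity of the minimiser\\ of one-dimensional interaction energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kimura and van Meurs characterised the minimiser of a class of one-dimensional interaction energies by a weakly singular integral equation, and determined its regularity up to the endpoints of its support. We give a short, self-contained proof of these results. Instead of solving Carleman's equation on an interval, we factor its kernel, up to a smooth function, into two Abel kernels. One local formula then yields all regularity statements, for Riesz and logarithmic interactions alike. We also show that the minimiser is positive inside its support without extra smoothness of the potentials, as Kimura and van Meurs expected.
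\end{abstract}

\section{Introduction}

We study the minimiser of the energy
\begin{equation}\label{E}
 E(\rho)=\frac12\iint_{I\times I}V(t-y)\,d\rho(y)\,d\rho(t)+\int_I U\,d\rho
\end{equation}
over the probability measures $\mathcal P(I)$ on a closed interval $I$. The external potential $U$ is convex. The interaction potential is repulsive and has the form $V=V_a+\Vreg$ with $0\le a<1$, where
\[
 V_a(r)=|r|^{-a}\quad\text{for }0<|a|<1,\qquad V_0(r)=-\log|r|.
\]
(Negative indices occur only in the proofs.) The main results of Kimura and van Meurs \cite[Thms.~1.4 and 1.5]{KvM} describe the minimiser for $I=[0,1]$ (Case~1) and for $I=\R$ (Case~2). Our aim is a simpler proof. We first recall the context, then state the results in both cases, and finally compare the two proofs.

\subsection{Applications and earlier work}

The energy \eqref{E} models log-gases and pile-ups of dislocations, and its Euler--Lagrange equation appears in contact and fracture mechanics; see \cite[\S1.1]{KvM}. For $V=V_0$, Mhaskar and Saff \cite{MS} showed that a convex $U$ leads to a connected support. Carleman \cite{Car} solved the equation $V_a*\rho=f$ on an interval explicitly. The proof in \cite{KvM} moves $\Vreg*\rho$ into $f$, verifies Carleman's formula for the resulting rough data, and then estimates the singular integrals in that formula.

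Other approaches give different information. Regularity of local minimisers is derived from obstacle problems in \cite{CDM}. For general kernels, boundedness is studied in \cite{CP}, and interior continuity of bounded one-dimensional critical points is proven in \cite{CFP}. We know of no proof of the theorems below other than that of \cite{KvM}.

\subsection{Case 1: two barriers}

Fix an integer $\ell\ge1$. If $a>0$, put $p=1$ and take any $1\le q<(1-a)^{-1}$. If $a=0$, fix $1<p<2$ (called $p_0$ in \cite{KvM}) and put $q=p$. We use the exponents
\[
 s=\frac{1-a}2,\qquad \sigma=1-s=\frac{1+a}2,\qquad \beta=1-\frac1p,\qquad \alpha=a+\beta,
\]
which satisfy $0\le\beta<s$ and $0<\alpha<\sigma$.

\medskip\noindent\emph{Assumptions on the potentials.} In both cases, on the respective domains,
\begin{equation}\label{A0}
\begin{gathered}
 U\ge0\text{ is convex},\qquad V\text{ is even, and convex for }r>0,\\
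 V''(r)\ge c\,r^{-2-a}\quad\text{for some $c>0$ and a.e.\ small }r>0.
\end{gathered}
\end{equation}
In Case 1 we have $I=[0,1]$ and require in addition
\begin{equation}\label{A1}
 \Vreg\in (W^{\ell+1,1}\cap W^{2,p})(-1,1),\quad U\in W^{\ell+1,p}(0,1),\quad V(1)=-V'(1)\ge\sup_{(0,1)}|U'|.
\end{equation}

\noindent\emph{Main result.} Put $h_\rho=V*\rho+U$. Let $H^{-s}(x_1,x_2)$ consist of the elements of $H^{-s}(\R)$ with support in $[x_1,x_2]$. The mass of such a distribution $\rho$ is $\langle\rho,1\rangle$.

\begin{prob}[Minimisation]\label{P1}
Minimise $E$ over $\mathcal P(I)$.
\end{prob}

\begin{prob}[Variational inequality]\label{P2}
Determine $\rho\in\mathcal P(I)$ for which $\int h_\rho\,d\mu\ge\int h_\rho\,d\rho$ whenever $\mu\in\mathcal P(I)$ has finite energy.
\end{prob}

\begin{prob}[Weakly singular integral equation]\label{P3}
Determine $\rho\in H^{-s}(0,1)$ of unit mass and $C\in\R$ for which $h_\rho=C$ a.e.\ on $(0,1)$.
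\end{prob}

\begin{thm}[The minimiser in Case 1]\label{T1}
Assume \eqref{A0} and \eqref{A1}. Each of Problems \ref{P1}--\ref{P3} has exactly one solution, and it is the same measure $\rb$ for all three. The constant in Problem \ref{P3} is
\begin{equation}\label{Cbar}
 \Cb=\int V*\rb\,d\rb+\int U\,d\rb>0.
\end{equation}
The measure $\rb$ has support $[0,1]$ and a density in $W^{\ell,q}_\loc(0,1)$, which is positive on $(0,1)$. Moreover,
\[
 \rb(t)=C_1t^{-s}+R_1(t)=C_2(1-t)^{-s}+R_2(1-t),
\]
where $C_i\ge0$, $R_i(0)=0$ and $R_i\in C^\alpha([0,b])$ for every $b<1$.
\end{thm}

\noindent\emph{Outline of the proof.} By convexity, $\supp\rb$ is an interval on which $V_a*\rb+F$ is constant, where $F=U+\Vreg*\rb$. Up to a constant factor and a smooth error, $V_a$ is the convolution of a truncation of $t_+^{s-1}$ with its mirror image. Inverting these two Abel kernels one after the other gives
\begin{equation}\label{key}
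 \rb(t)=A\,t^{-s}+\int_0^t(t-y)^{-s}g(y)\,dy,\qquad 0<t<b,
\end{equation}
where $g$ is an Abel integral of $F''$ plus a smooth function. The singular term is now explicit, and scaling and Young's inequality show that the integral is H\"older continuous. Positivity follows by comparison with a bump function.

\subsection{Case 2: no barriers}

Now $I=\R$, and \eqref{A1} is replaced by
\begin{equation}\label{A2}
 \Vreg\in (W^{\ell+1,1}_\loc\cap W^{2,p}_\loc)(\R),\quad U\in W^{\ell+1,p}_\loc(\R),\quad V\in L^1(\R),\quad \lim_{|t|\to\infty}U(t)=\infty.
\end{equation}

\begin{thm}[The minimiser in Case 2]\label{T2}
Assume \eqref{A0} and \eqref{A2}. Problems \ref{P1} and \ref{P2} have the same unique solution $\rb$. Its support is a bounded interval $[t_1,t_2]$. It has a density in $C^\alpha([t_1,t_2])\cap W^{\ell,q}_\loc(t_1,t_2)$, which vanishes at $t_1$ and $t_2$ and is positive in between. If also $U\in C^{2,\beta}([t_1,t_2])$, then on $[t_1,t_2]$
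\[
 \rb(t)=C_i|t-t_i|^{\sigma}+R_i(|t-t_i|),\qquad i=1,2,
\]
where $C_i\ge0$, $|R_i(\tau)|\lesssim\tau^{1+\alpha}$ on $[0,t_2-t_1]$, and $R_i\in C^{1,\alpha}([0,b])$ for every $b<t_2-t_1$.
\end{thm}

Here $C^{2,0}$ means $C^2$. The theorem also comes from \eqref{key}: without a barrier $A=0$, and the term $t^\sigma$ arises from the value $g(0)$.

\subsection{Discussion}

\emph{Comparison of the proofs.} Formula \eqref{key} involves only one endpoint and contains no principal value. We therefore need neither Carleman's formula nor the tools which accompany it in \cite{KvM}: the finite Hilbert transform on weighted H\"older spaces, its commutators, the solvability theory of Cauchy integral equations, and tabulated singular integrals. Cases 1 and 2 are proven together, and so are $a=0$ and $a>0$. A singular integral enters once, through M.~Riesz's theorem, for the interior Sobolev regularity when $a=0$.

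\smallskip
\emph{Comparison of the statements.} In \cite{KvM}, positivity is proven for $\ell\ge3$ and expected for $\ell\ge1$; we obtain it for $\ell\ge1$. We have corrected two slips in the statements there. The first term of \eqref{Cbar} is printed with a square, which is absent from its proof. In Theorem \ref{T2}, the $C^{1,\alpha}$ regularity is printed with $b=t_2-t_1$. This is false (Remark \ref{ex}), and the argument in \cite{KvM} also gives only $b<t_2-t_1$. Finally, \cite[Thm.~6.5]{KvM} supplements Theorem \ref{T2} with two free boundary characterisations, which we prove in Section \ref{s:ext}. It also records that $\rb$ satisfies Carleman's formula, which we neither use nor reprove.

\smallskip
\emph{Origin of the ideas.} From \cite{KvM} we keep the treatment of $\Vreg*\rb$ as data, the space $H^{-s}$, and the use of convexity in gaps of the support (cf.\ \cite{MS}). Factoring the Riesz kernel into one-sided kernels is classical \cite{SKM}. It is the Wiener--Hopf method behind the boundary regularity theory in \cite{Esk,Gru,GR}; what we add is an elementary truncated version that suits rough data and includes $a=0$. The H\"older estimates for Abel integrals are variants of those of Hardy and Littlewood \cite{HL}. Writing $V$ as a mixture of tent functions is the usual proof of P\'olya's criterion \cite{Pol}, and such mixtures are used for related energies in \cite{GSS}. The positivity proof is a standard form of the nonlocal strong maximum principle (cf.\ \cite{JW}). As in \cite{CFP}, we apply the second derivative test to a mollified density.

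\smallskip
Section \ref{s:prel} fixes notation, and Section \ref{s:ip} treats the interaction term. Section \ref{s:Carl} is the core of the paper. Both theorems are proven in Section \ref{s:pf}, independently of Section \ref{s:ext}.

\section{Preliminaries}\label{s:prel}

\begin{center}
\begin{tabular}{ll}
$\widehat u$, $\check u$ & $\widehat u(\omega)=\int u(t)e^{-2\pi i\omega t}\,dt$, \ $\check u(t)=u(-t)$\\
$\Delta_\tau u$ & $u(\cdot+\tau)-u$\\
$\rho_\varepsilon$ & mollification by a non-negative kernel supported in $[-\varepsilon,\varepsilon]$\\
$C^\theta$ & H\"older space; $C^0=C$, and $C^\theta=C^{1,\theta-1}$ for $1<\theta<2$\\
$\lesssim$ & inequality up to a constant factor\\
$u\equiv v$ & the distribution $u-v$ belongs to $C^\infty(\R)$
\end{tabular}
\end{center}

The relation $\equiv$ is preserved by differentiation and by convolution with a compactly supported distribution. Besides basic real analysis and distribution theory, we use two textbook facts.

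\begin{prop}[{\cite[Chap.~V, \S4 and Chap.~II, \S4]{Ste}}]\label{book}\leavevmode
\begin{enumerate}
\item If $u\in L^\infty(\R)$, $\theta\in(0,2)\setminus\{1\}$ and $\|\Delta_\tau^2u\|_\infty\lesssim\tau^\theta$ for $\tau>0$, then $u\in C^\theta(\R)$.
\item Convolution with $\mathrm{p.v.}\,1/t$ is bounded on $L^r(\R)$ for $1<r<\infty$.
\end{enumerate}
\end{prop}

\section{The inner product induced by $V$}\label{s:ip}

In Case 1 we set $V(r)=V(1)(2-|r|)_+$ for $|r|>1$. This does not affect Problems \ref{P1}--\ref{P3}. In both cases $V$ is then integrable, and on $(0,\infty)$ it is convex and decreases to $0$. Let $m$ be the non-negative measure $V''$ on $(0,\infty)$. Integrating twice gives
\begin{equation}\label{tent}
 V=\int_0^\infty\Lambda_r\,dm(r),\qquad \Lambda_r(t)=(r-|t|)_+.
\end{equation}
Since $\Lambda_r''=\delta_r+\delta_{-r}-2\delta_0$, it follows that
\begin{equation}\label{second}
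 (V*u)''(t)=\int_0^\infty\big[u(t+r)+u(t-r)-2u(t)\big]\,dm(r)\qquad\text{for }u\in C_c^\infty(\R).
\end{equation}

\begin{lem}[The energy space]\label{L:ip}\leavevmode
\begin{enumerate}
\item $\widehat V(\omega)$ is comparable to $(1+\omega^2)^{-s}$. Hence $(\zeta,\eta)_V=\int\widehat V\,\widehat\zeta\,\overline{\widehat\eta}$ is an equivalent inner product on $H^{-s}(\R)$, and convolution with $V$ maps $H^{-s}(\R)$ into $L^2(\R)$.
\item A finite measure $\mu\ge0$ lies in $H^{-s}(\R)$ if and only if $\int V*\mu\,d\mu<\infty$. For two such measures, $(\mu,\nu)_V=\int V*\mu\,d\nu$.
\item If $\zeta\in H^{-s}(0,1)$ has mass zero and $V*\zeta$ is a.e.\ constant on $(0,1)$, then $\zeta=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{tent}, the continuous function $\widehat V(\omega)=\int(\pi\omega)^{-2}\sin^2(\pi r\omega)\,dm(r)$ is positive, and for $\omega>0$
\[
 \frac4{\pi^2}\int_0^{1/(2\omega)}r^2\,dm(r)\le\widehat V(\omega)\le\int_0^\infty\min\{r,1/\omega\}^2\,dm(r)=2\int_0^{1/\omega}r|V'(r)|\,dr.
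\]
Near $0$ we have $V''(r)\gtrsim r^{-2-a}$ and $|V'(r)|\lesssim r^{-1-a}$. So $\widehat V(\omega)$ is comparable to $\omega^{a-1}=\omega^{-2s}$ for large $\omega$.

(ii) Since $\Lambda_r$ is the convolution square of $\one_{(-r/2,r/2)}$, Plancherel's theorem gives $\int\Lambda_r*\mu\,d\mu=\int\widehat{\Lambda_r}|\widehat\mu|^2$. Integrate against $m$ and polarise.

(iii) For $n\ge2$, push $\zeta$ forward by the contraction with centre $\frac12$ and ratio $1-\frac1n$, and mollify at scale $\frac1{4n}$. This gives $\varphi_n\in C_c^\infty(0,1)$ with $\int\varphi_n=0$, so that $(\zeta,\varphi_n)_V=\int(V*\zeta)\varphi_n=0$. The $\varphi_n$ converge to $\zeta$ as distributions. They are bounded in $H^{-s}$ because $|\widehat{\varphi_n}(\omega)|\le|\widehat\zeta((1-\frac1n)\omega)|$. Hence they converge weakly in $H^{-s}$, and $(\zeta,\zeta)_V=0$.
\end{proof}

\section{Regularity for Carleman's equation}\label{s:Carl}

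We consider a distribution $\rho$ with support in $[0,L]$ such that
\begin{equation}\label{Carl}
 h:=V_a*\rho+F\quad\text{is constant on }(0,L).
\end{equation}
Fix $0<b<L$ and put $\delta=L-b$. Take $\chi\in C_c^\infty(-\delta,\delta)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For $0<\theta<1$ define the Abel kernel and its truncation by
\[
 K_\theta(t)=t^{\theta-1}\one_{(0,\infty)}(t),\qquad k_\theta=\chi K_\theta.
\]
Then $k_\theta\equiv K_\theta$. On $(0,\infty)$ both kernels are $O(t^{\theta-1})$ and their derivatives are $O(t^{\theta-2})$. Splitting the integrals at $|t|=2|\tau|$ therefore gives
\begin{equation}\label{mod}
 \|\Delta_\tau K_\theta\|_1+\|\Delta_\tau k_\theta\|_1\lesssim|\tau|^\theta.
\end{equation}

\subsection{A local solution formula}

Since $s+\sigma=1$, scaling gives Abel's identity $K_\sigma*K_s=B\one_{(0,\infty)}$ with a constant $B>0$. The difference $K_\sigma*K_s-k_\sigma*k_s=(K_\sigma-k_\sigma)*K_s+k_\sigma*(K_s-k_s)$ is smooth. Thus
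\begin{equation}\label{Abel}
 (K_\sigma*K_s)'=B\delta_0,\qquad(\check k_\sigma*\check k_s)'\equiv-B\delta_0.
\end{equation}

\begin{lem}[Factorisation]\label{L:fac}
For $0<\theta<1$ there is $c_\theta\ne0$ with $\check k_\theta*k_\theta\equiv c_\theta V_{1-2\theta}$.
\end{lem}

\begin{proof}
We drop the index of the kernels. For $t\ne0$ consider the absolutely convergent integral
\[
 P(t)=\int_0^\infty K(y)\big[K(y+t)-K(y+1)\big]\,dy.
\]
For $t>0$, a shift and a rescaling of $y$ give, respectively,
\[
 P(t)-P(-t)=\lim_{M\to\infty}\int_{M-t}^MK(y)K(y+t)\,dy=0,\qquad
 P'(t)=t^{2\theta-2}\int_0^\infty K(y)K'(y+1)\,dy.
\]
The last integral is finite and negative. Hence $P=c_\theta V_{1-2\theta}+\text{const}$ with $c_\theta\neq0$.

Up to a constant, $P-\check k*K$ equals $\int(K-k)(y)[K(y+t)-K(y+1)]\,dy$. This is smooth on every interval $|t|<T$. Indeed, $K-k$ is the sum of a test function, whose contribution is smooth, and a function supported in $y\ge2T$, for which we may differentiate under the integral. Therefore $P\equiv\check k*K\equiv\check k*k$.
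\end{proof}

\begin{prop}[Local solution formula]\label{P:rep}
Let $F$ be a distribution on $\R$, and assume \eqref{Carl}. Suppose that $k_s*\rho$ and $\check k_\sigma*F''$ are locally integrable, as is the case if $\rho$ is a finite signed measure and $F\in W^{2,1}_\loc(\R)$. Put $\gamma=c_s/B^2$. Then there is $G\in W^{1,1}_\loc(\R)$ with $G\equiv\gamma\,\check k_\sigma*F'$ such that
\begin{align}
 B^{-1}K_s*\rho&=G-\gamma\,\check k_\sigma*h'&&\text{on }\R,\label{rep1}\\
 \rho&=G(0)K_\sigma+K_\sigma*(\one_{(0,b)}G')&&\text{on }(-\infty,b).\label{rep2}
\end{align}
\end{prop}

\begin{proof}
Lemma \ref{L:fac} with $\theta=s$ and \eqref{Abel} give
\[
 c_s\,\check k_\sigma*V_a'\equiv(\check k_\sigma*\check k_s)'*k_s\equiv-BK_s.
\]
Convolving with $\rho$, we find that $w:=B^{-1}K_s*\rho$ satisfies $w\equiv\gamma\,\check k_\sigma*(F-h)'$. So \eqref{rep1} defines a $G$ with the stated regularity.

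The term $\check k_\sigma*h'$ vanishes on $(0,b)$, since $h'=0$ on $(0,L)$ and $\supp\check k_\sigma\subset[-\delta,0]$. Thus the locally integrable function $w$ equals $G$ on $(0,b)$, and it vanishes on $(-\infty,0)$. Consequently $w'=G(0)\delta_0+\one_{(0,b)}G'$ on $(-\infty,b)$. By \eqref{Abel} we have $\rho=K_\sigma*w'$, all factors being supported in $[0,\infty)$. On $(-\infty,b)$ this convolution depends only on the restriction of $w'$ to $(-\infty,b)$, which proves \eqref{rep2}.
\end{proof}

\subsection{Regularity of the solution}

\begin{thm}[Regularity]\label{T:reg}
Let $\rho$ be a finite signed measure on $[0,L]$ which satisfies \eqref{Carl} with $F\in W^{2,p}(0,L)$. Then $\rho$ has a density, and the following holds for every $0<b<L$.
\begin{enumerate}
\item $\rho(t)=At^{-s}+R(t)$ with $A\in\R$, $R\in C^\alpha([0,b])$ and $R(0)=0$.
\item If $F\in C^{2,\beta}([0,L])$, then $R(t)=A't^\sigma+\tilde R(t)$ with $A'\in\R$, $\tilde R\in C^{1,\alpha}([0,b])$ and $|\tilde R(t)|\lesssim t^{1+\alpha}$ on $[0,b]$.
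\item If $F\in W^{\ell+1,p}(0,L)$, then $\rho\in W^{\ell,q}_\loc(0,L)$.
\end{enumerate}
By reflection, (i) and (ii) have counterparts at $L$.
\end{thm}

\begin{proof}
In each part we extend $F$ to a compactly supported function on $\R$ with the regularity assumed there. Formula \eqref{rep2}, used at both endpoints, shows that $\rho$ has a density. Put $A=G(0)$, $g=\one_{(0,b)}G'$ and $R=K_\sigma*g$, so that $\rho=At^{-s}+R$ on $(0,b)$. The coefficients $A$ and $A'$ will not depend on $b$ or on the extension, because the expansions determine them.

(i) We have $|g|\lesssim1+\check K_\sigma*|F''|$. Let $N=|\Delta_1K_\sigma|*\check K_\sigma$ and $p'=1/\beta\in(2,\infty]$. By scaling, $|\Delta_\tau K_\sigma|*\check K_\sigma=\tau^aN(\cdot/\tau)$ for $\tau>0$. So \eqref{mod} and H\"older's inequality yield
\[
 \|\Delta_\tau R\|_\infty\le\big\||\Delta_\tau K_\sigma|*|g|\big\|_\infty\lesssim\tau^\sigma+\tau^{a+\beta}\|N\|_{p'}\|F''\|_p.
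\]
To see that $N\in L^{p'}$, put $r=2/(1+\beta)$. Then $sr<1<sp'$, whence $\Delta_1K_\sigma\in L^1\cap L^r$ and $\check K_\sigma\in L^r+L^{p'}$. Young's inequality gives $L^r*L^r\subset L^{p'}$ and $L^1*L^{p'}\subset L^{p'}$, as required. Thus $\|\Delta_\tau R\|_\infty\lesssim\tau^\alpha$ for $\tau\le1$, and $R$ is locally $C^\alpha$ on $\R$. It vanishes on $(-\infty,0)$, so $R(0)=0$.

(ii) Let $k$ be $K_\sigma$ or $\check k_\sigma$, and let $u\in C^\theta_c(\R)$ with $0\le\theta<1$ and $\theta+\sigma\ne1$. By \eqref{mod},
\[
 \|\Delta_\tau^2(k*u)\|_\infty\le\|\Delta_\tau k\|_1\|\Delta_\tau u\|_\infty\lesssim\tau^{\sigma+\theta},
\]
so $k*u\in C^{\theta+\sigma}(\R)$ by Proposition \ref{book}(i). Taking $u=F''$ shows that $G'\in C^{\beta+\sigma}([0,b])$, where $\beta+\sigma<1$. Next extend $G'-G'(0)$ from $[0,b]$ to some $u\in C_c^{\beta+\sigma}(\R)$ which vanishes on $(-\infty,0]$. On $[0,b]$ we then have $R=G'(0)t^\sigma/\sigma+K_\sigma*u$. The last term lies in $C^{\beta+2\sigma}(\R)=C^{1,\alpha}(\R)$ and vanishes on $(-\infty,0]$, so it is $O(t^{1+\alpha})$.

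(iii) Take $\delta<L/2$. We have $R\equiv k_\sigma*g$, and $k_\sigma*g=k_\sigma*G'$ on $(\delta,b)$. Lemma \ref{L:fac}, now with $\theta=\sigma$, gives
\[
 k_\sigma*G'\equiv\gamma\,k_\sigma*\check k_\sigma*F''\equiv\gamma c_\sigma V_{-a}*F''.
\]
Hence $\rho^{(\ell)}-\gamma c_\sigma V_{-a}'*F^{(\ell+1)}$ is smooth on $(\delta,L-\delta)$. This convolution lies in $L^q_\loc$. For $a>0$ the reason is that $|V_{-a}'(t)|=a|t|^{a-1}\in L^q_\loc$, and for $a=0$ it is Proposition \ref{book}(ii). Since $\delta$ can be taken arbitrarily small, (iii) follows.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s:pf}

\emph{Step 1: Problems \ref{P1} and \ref{P2}.} The energy is weakly lower semi-continuous, has tight sublevel sets, and is finite on uniform distributions. So a minimiser $\rb$ exists. Any solution $\rho$ of Problem \ref{P2} has finite energy, because $h_\rho$ is locally integrable and we may test with a uniform distribution. For $\rho,\mu\in\mathcal P(I)$ of finite energy and $0\le\lambda\le1$, Lemma \ref{L:ip} gives
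\[
 E\big(\rho+\lambda(\mu-\rho)\big)=E(\rho)+\lambda\int h_\rho\,d(\mu-\rho)+\frac{\lambda^2}2\|\mu-\rho\|_V^2.
\]
Letting $\lambda\downarrow0$ shows that $\rb$ solves Problem \ref{P2}. Taking $\lambda=1$ shows that any solution of Problem \ref{P2} is the only minimiser.

Put $h=h_{\rb}$ and $\Cb=\int h\,d\rb\ge\|\rb\|_V^2>0$, as in \eqref{Cbar}. Testing with normalised restrictions of Lebesgue measure and of $\rb$ shows that $h\ge\Cb$ a.e.\ with respect to both. Hence $h=\Cb$ $\rb$-a.e. As $h$ is lower semi-continuous, we conclude that
\begin{equation}\label{EL}
 h\ge\Cb\ \text{ a.e.\ on }I,\qquad h\le\Cb\ \text{ on }\supp\rb.
\end{equation}

\smallskip\noindent
\emph{Step 2: the support is an interval.} The support is bounded because $U\le h\le\Cb$ on it. It is not a point, because $E(\rb)<\infty$ excludes atoms. Let $[t_1,t_2]$ be its convex hull, and let $(x_1,x_2)$ be a component of $[t_1,t_2]\setminus\supp\rb$. For each $y\in\supp\rb$, the $[0,\infty]$-valued function $V(\cdot-y)$ is convex on $[x_1,x_2]$. So $h$ is convex there, and \eqref{EL} gives $h\le\Cb$ on $[x_1,x_2]$. Therefore
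\begin{equation}\label{eq}
 h=\Cb\quad\text{a.e.\ on }(t_1,t_2).
\end{equation}
Now $V$ is strictly convex for small $r>0$, and every neighbourhood of a point of $\supp\rb$ carries mass. Thus, in any component of $I\setminus\supp\rb$, the function $h$ is strictly convex near an endpoint that lies in $\supp\rb$. By \eqref{eq}, $\supp\rb=[t_1,t_2]$.

\smallskip\noindent
\emph{Step 3: the force at a free endpoint.} Suppose that $t_1$ is an interior point of $I$. By \eqref{EL}, $h(t_1)\le h(t_1-\varepsilon)$ for a.e.\ small $\varepsilon>0$, that is,
\[
 \int\frac{V(y-t_1)-V(y-t_1+\varepsilon)}\varepsilon\,d\rb(y)\le\frac{U(t_1-\varepsilon)-U(t_1)}\varepsilon.
\]
The integrand is non-negative, so Fatou's lemma gives
\begin{equation}\label{force}
 \int|V'(y-t_1)|\,d\rb(y)\le|U'(t_1)|.
\end{equation}
In Case 1 the integrand in \eqref{force} is at least $|V'(1)|$, and strictly larger near $t_1$. This contradicts \eqref{A1}. Hence $t_1=0$ in Case 1, and likewise $t_2=1$. By \eqref{eq} and Lemma \ref{L:ip}(ii), $(\rb,\Cb)$ solves Problem \ref{P3}. By Lemma \ref{L:ip}(iii) there is no other solution.

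\smallskip\noindent
\emph{Step 4: regularity.} Translate $[t_1,t_2]$ to $[0,L]$. By \eqref{eq}, Theorem \ref{T:reg} applies to $\rb$ with $F=U+\Vreg*\rb\in W^{2,p}(0,L)$. Part (i), used at both endpoints, gives the expansions in Theorem \ref{T1}. In both cases it also gives $\rb\in L^p$, since $sp<1$. As $\Vreg^{(\ell+1)}$ is integrable on $(-L,L)$, we obtain $F\in W^{\ell+1,p}(0,L)$. Part (iii) then yields $\rb\in W^{\ell,q}_\loc(0,L)$.

In Case 2, \eqref{force} forces $A=0$, because $V'$ is not integrable at $0$. The same holds at $L$, so $\rb\in C_c^\alpha(\R)$ and $\Vreg''*\rb\in C^\alpha([0,L])$. If $U\in C^{2,\beta}([0,L])$, then $F\in C^{2,\beta}([0,L])$, and part (ii) gives the expansion in Theorem \ref{T2}. The bound on $|R_i|$ extends to $[0,L]$ because $\rb$ is bounded. In all expansions $C_i\ge0$ because $\rb\ge0$.

\smallskip\noindent
\emph{Step 5: positivity.} Let $x\in(t_1,t_2)$. Choose $\eta>0$ so small that $[x-5\eta,x+5\eta]\subset(t_1,t_2)$ and $V''\ge1$ on $(0,7\eta)$. By Step 2, $M:=\rb([x+4\eta,x+5\eta])>0$. Take $0\le\psi\in C_c^\infty(x-\eta,x+\eta)$ with $\psi(x)>0$ and $\|V*\psi''\|_\infty<M$. We claim that $u:=\rb_\varepsilon-\psi\ge0$ for $0<\varepsilon<\eta$.

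Otherwise $u$ attains a negative minimum at some $t\in(x-\eta,x+\eta)$. On this interval $V*\rb_\varepsilon=\Cb-U_\varepsilon$ is concave, so $(V*u)''(t)<M$. On the other hand, the integrand in \eqref{second} is non-negative, and it is at least $\rb_\varepsilon(t+r)$ for $r>2\eta$. Hence
\[
 (V*u)''(t)\ge\int_{2\eta}^{7\eta}\rb_\varepsilon(t+r)\,dr\ge\int_{x+3\eta}^{x+6\eta}\rb_\varepsilon\ge M,
\]
a contradiction. Since $\rb$ is continuous at $x$, letting $\varepsilon\to0$ gives $\rb(x)\ge\psi(x)>0$. \qed

\section{The extended version of Theorem \ref{T2}}\label{s:ext}

In Case 2, the integral equation has to be supplemented with conditions at the unknown endpoints.

\begin{prob}[Free boundary, weak form]\label{P4}
Determine real numbers $x_1<x_2$ and $C$, and $\rho\in H^{-s}(x_1,x_2)$ of unit mass, for which $h_\rho=C$ a.e.\ on $(x_1,x_2)$ and $h_\rho'$ has finite one-sided limits $h_\rho'(x_1-)\le0\le h_\rho'(x_2+)$.
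\end{prob}

\begin{prob}[Free boundary, classical form]\label{P5}
Determine real numbers $x_1<x_2$ and $C$, and a H\"older continuous $\rho$ on $[x_1,x_2]$ of unit mass, for which $h_\rho=C$ on $[x_1,x_2]$ and $\rho(x_1)=\rho(x_2)=0$.
\end{prob}

\begin{thm}[Free boundary characterisations]\label{T3}
Under the assumptions of Theorem \ref{T2}, the only solution $(\rho,x_1,x_2,C)$ of either problem is $(\rb,t_1,t_2,\Cb)$.
\end{thm}

\begin{proof}
This quadruple solves Problem \ref{P5} by Theorem \ref{T2} and \eqref{eq}, since $h_{\rb}$ is continuous. Below we translate $[x_1,x_2]$ to $[0,L]$ and put $F=U+\Vreg*\rho$ on $\R$. Then \eqref{Carl} holds with $h=h_\rho$.

\smallskip
\emph{Step 1: a solution of Problem \ref{P4} solves Problem \ref{P5}.} Taking $\tau=1/(2\omega)$ in \eqref{mod} gives $|\widehat{k_\theta}(\omega)|\lesssim(1+|\omega|)^{-\theta}$. Since $\sigma\ge s$, both $k_s*\rho$ and $\check k_\sigma*\rho$ are compactly supported $L^2$ functions. In particular $\check k_\sigma*F''=\check k_\sigma*U''+\Vreg''*(\check k_\sigma*\rho)$ is locally integrable. Proposition \ref{P:rep}, used at both endpoints, gives $\rho\in L^1$. Hence $F\in W^{2,p}_\loc(\R)$, and Theorem \ref{T:reg}(i) applies. For $t<0$,
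\begin{equation}\label{outside}
 h'(t)=F'(t)+\int_0^L|V_a'(y-t)|\,\rho(y)\,dy.
\end{equation}
This is unbounded as $t\uparrow0$ unless $A=0$. The same argument applies at $L$, so $\rho\in C_c^\alpha(\R)$.

\smallskip
\emph{Step 2: a solution of Problem \ref{P5} is non-negative.} Suppose that $\min\rho<0$. As $\rho_\varepsilon\to\rho$ uniformly, for small $\varepsilon$ all minimum points of $\rho_\varepsilon$ lie in $(\varepsilon,L-\varepsilon)$, where $V*\rho_\varepsilon$ is concave. At the leftmost one, the integrand in \eqref{second} is positive for all $r>0$. This is a contradiction.

\smallskip
\emph{Step 3: it solves Problem \ref{P4} and equals $\rb$.} By Step 2, the continuous function $h$ is convex on $(-\infty,0]$ and on $[L,\infty)$. So it is locally absolutely continuous, and $\kappa=h'(0-)\in(-\infty,\infty]$ exists. The left-hand side of \eqref{rep1} is continuous, vanishes for $t\le0$, and equals $G$ on $(0,b)$. Hence $G(0)=0$ and
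\[
 \tau^{-\sigma}G(-\tau)=\gamma\,\tau^{-\sigma}\int_0^\tau y^{\sigma-1}h'(y-\tau)\,dy\longrightarrow\frac{\gamma\kappa}\sigma\qquad\text{as }\tau\downarrow0.
\]
On the other hand, $G\equiv\gamma\,\check k_\sigma*F'$. On compact sets the continuous function $F'$ is the sum of a smooth function and a function with arbitrarily small supremum. So \eqref{mod} gives $G(-\tau)-G(0)=o(\tau^\sigma)$. Thus $h'(0-)=0$, and likewise $h'(L+)=0$. In particular $\rho$ solves Problem \ref{P4}.

Convexity now gives $h\ge C$ on $\R$. Hence $\rho$ solves Problem \ref{P2}, so $\rho=\rb$ and $C=\Cb$. Finally $[x_1,x_2]=[t_1,t_2]$, because $h$ is strictly convex just outside $[t_1,t_2]$ by Step 2 of Section \ref{s:pf}.
\end{proof}

\begin{rem}\label{ex}
Let $a=0$, $\ell=1$ and $U(t)=t^2$. Put $V(r)=\frac14-\log\frac{|r|}4$ for $|r|\le4$ and $V(r)=\frac14e^{4-|r|}$ otherwise. For $0<\lambda\le2$ consider
\[
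 \rho^\lambda(t)=\frac2\pi\sqrt{\lambda^2-t^2}+\frac{1-\lambda^2}{\pi\sqrt{\lambda^2-t^2}},\qquad|t|<\lambda.
\]
It has unit mass. By the classical logarithmic potentials of the semicircle and arcsine laws, $h_{\rho^\lambda}$ is constant on $(-\lambda,\lambda)$. Theorem \ref{T3} gives $\rb=\rho^1$. Its derivative is unbounded at both endpoints, so one cannot take $b=t_2-t_1$ in Theorem \ref{T2}. Furthermore, $\rho^2\in L^{3/2}\subset H^{-1/2}$, and the computation in \eqref{outside} gives $h_{\rho^2}'(-2-)=-\infty$ and $h_{\rho^2}'(2+)=+\infty$. The limits in Problem \ref{P4}, and hence those in \cite[Problem~6.3]{KvM}, must therefore be understood as finite.
\end{rem}

\end{document}
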